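\documentclass[a4paper, oneside]{article}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \bE {\mathbb E}
\def \bP {\mathbb P}
\def \bQ {\mathbb Q}
\def \bR {\mathbb R}
\def \bZ {\mathbb Z}
\def \bfz {\mathbf z}
\def \cA {\mathcal A}
\def \cL {\mathcal L}
\def \cS {\mathcal S}
\def \cY {\mathcal Y}
\def \fw {\mathfrak w}
\def \sC {\mathscr C}
\def \sG {\mathscr G}
\def \sH {\mathscr H}
\def \bst {\boldsymbol\tau}

\begin{document}

\title{Equilibrium fluctuation for an anharmonic chain\\ in the Euler scaling limit without spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Olla and Xu proved that the equilibrium fluctuations of an anharmonic chain with conservative noise, fixed at one end and under constant tension at the other, obey the linearized Euler equations.
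  We give a short proof of this theorem, in which an explicit two-site identity for the currents replaces both the spectral gap estimate and the equivalence of ensembles.
  The potential need not be convex.
  The same estimate extends their result on longer time scales from $N^a$ with $a < 6/5$ to $a < 4/3$, and removes the assumption that the potential is close to harmonic.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A sufficiently ergodic Hamiltonian system is expected to follow the Euler equations when space and time are rescaled by the same large factor.
For nonlinear systems, rigorous derivations supply the ergodicity through a noise which respects the conservation laws, see \cite{OVY93} for a gas and \cite{EO14} for a chain of oscillators.
In equilibrium the macroscopic profile is constant, and the question is whether the Gaussian fluctuations around it are transported by the linearized equations.
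To answer it one has to show that, once integrated in time, the currents can be replaced by linear functions of the conserved quantities.
This is the \emph{Boltzmann-Gibbs principle} (cf. \cite{BR84, KL99}).

This article concerns the chain studied by Olla and Xu \cite{OX20}.
It consists of particles $0, \ldots, N$ of unit mass, with momenta $p_i$, joined by springs of length $r_i$ and potential energy $V(r_i)$.
Particle $0$ does not move and a constant force $\tau$ acts on particle $N$.
With $e_i = p_i^2/2 + V(r_i)$, the locally conserved quantities are $w_i = (p_i, r_i, e_i)$.
Each pair $(i, i+1)$ also diffuses along a vector field $\cY_i$ which preserves $w_i + w_{i+1}$.
The main theorem of \cite{OX20} states that, for uniformly convex $V$ with bounded second derivative, the equilibrium fluctuation field of $w_i$ converges to the stationary Gaussian solution of
\begin{equation}
  \label{eq:euler}
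  \partial_t\tilde\fw = B\,\partial_x\tilde\fw, \qquad
  B = \begin{bmatrix} 0 & \tau_r & \tau_e \\ 1 & 0 & 0 \\ \tau & 0 & 0 \end{bmatrix},
\end{equation}
on $[0, 1]$, with $\tilde\fw_1 = 0$ at $x = 0$ and $\tau_r\tilde\fw_2 + \tau_e\tilde\fw_3 = 0$ at $x = 1$.
Here $\tau_r$ and $\tau_e$ are the partial derivatives of the thermodynamic tension.

The proof in \cite{OX20}, the only one we know of, conditions on the conserved quantities in large blocks.
It has two substantial inputs.
One is a spectral gap on the microcanonical manifolds, obtained from a comparison with the Kac walk, an induction on the number of particles and a path argument.
The other is an equivalence of ensembles, obtained from an Edgeworth expansion and a large deviation bound.
The qualitative scheme of \cite[Chapter 11]{KL99} dispenses with a bound on the gap, but it still needs ergodicity in blocks and the equivalence of ensembles, and it gives no rate.

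Our proof never conditions on the conserved quantities.
Let $\Phi_i$ be the current across the bond $(i, i+1)$ minus its linearization.
We exhibit two-site functions $u_i$, $v_i$ and \emph{centered} one-site functions $A_i$, $b_i$ such that
\begin{equation}
  \label{eq:identity}
  \Phi_i = \cY_iu_i + A_ib_{i+1}, \qquad b_{i+1} - b_i = \cY_iv_i.
\end{equation}
To find them we only have to solve one linear ordinary differential equation of first order.
Terms in the range of the $\cY_i$ are negligible by the Kipnis-Varadhan inequality.
Up to such terms, the second identity lets us replace $b_{i+1}$ by an average over many sites, and this average is small by independence.

The treatment of the product $A_ib_{i+1}$ is not new.
Averaging one factor over a block, with no spectral gap, is the method of Franco, Gon\c calves and Simon \cite{FGS16} and of Gon\c calves, Jara and Simon \cite{GJS17} for polynomial currents.
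Hayashi and Olla \cite{HO25} also avoid the spectral gap for a weakly anharmonic chain, where the current can be expanded in the small anharmonicity.
Working modulo the range of the noise is familiar from Varadhan's non-gradient method \cite[Chapter 7]{KL99}, and the differential equation we solve is Stein's equation \cite{Stein86} for the equilibrium law of $r_i$.
What we add is the identity \eqref{eq:identity}, which reduces the current of a fixed nonlinear potential exactly to products.
The frame of the argument, a martingale decomposition along solutions of the backward equation, is that of \cite{OX20}.
No estimate proved there is used.

The second theorem of \cite{OX20} shows that \eqref{eq:euler} remains valid on microscopic time scales $N^a$ with $a < 6/5$, provided $\sup V''/\inf V''$ is close to $1$.
We obtain $a < 4/3$ without this restriction, and our assumptions allow the non-convex Fermi-Pasta-Ulam-Tsingou potentials.
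The exponent $4/3$ is the one found by Gon\c calves \cite{G08} for the asymmetric exclusion process.
The expected threshold is at least $3/2$ (cf. \cite{Spohn14}), and we do not reach it.
Nor do we treat a noise acting on the velocities alone.

\section{The microscopic model}
\label{sec:model}

Throughout the article we assume that
\begin{equation}
  \label{eq:assumptions}
  V \in C^4(\bR), \quad V'' \text{ grows at most polynomially}, \quad \lim_{r\to\pm\infty} V'(r) = \pm\infty.
\end{equation}
This includes the case $0 < \inf V'' \le \sup V'' < \infty$ of \cite{OX20}.
Fix $\beta > 0$, $\gamma > 0$ and $\tau \in \bR$.
The letter $C$ denotes constants depending only on $\beta$, $\gamma$, $\tau$ and $V$.

A configuration is $\eta = (p_i, r_i)_{1 \le i \le N} \in \bR^{2N}$.
Write $\sigma(r) = V'(r) - \tau$ and $\sigma_i = \sigma(r_i)$.
The boundary conditions are encoded by $p_0 = 0$ and $\sigma_{N+1} = 0$.
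The generator is $\cL_N = \cA_N + \gamma\cS_N$, where
$$
  \cA_N = \sum_{i=1}^N \big[(p_i - p_{i-1})\partial_{r_i} + (\sigma_{i+1} - \sigma_i)\partial_{p_i}\big], \qquad \cS_N = \frac12\sum_{i=1}^{N-1} \cY_i^2,
$$
$$
  \cY_i = (p_{i+1} - p_i)(\partial_{r_{i+1}} - \partial_{r_i}) - (\sigma_{i+1} - \sigma_i)(\partial_{p_{i+1}} - \partial_{p_i}).
$$
Note that $\cY_i[w_i + w_{i+1}] = 0$.
For $\lambda = (\beta\tau, -\beta)$, the Gibbs measure is
$$
  \pi_{\lambda,N} = \prod_{i=1}^N \exp\{\lambda \cdot (r_i, e_i) - \sG(\lambda)\}\,dp_i\,dr_i,
$$
with $\sG(\lambda)$ the normalizing constant.
We write $E$ for its expectation, and drop the index from functions of a single site when it plays no role.
All moments are finite by \eqref{eq:assumptions}.
Let $\bar w = (0, \bar r, \bar e)$ and $\Sigma$ be the mean and the covariance matrix of $w_i$.

The vector fields $\cA_N$ and $\cY_i$ are divergence free and preserve $\sum_i (e_i - \tau r_i)$.
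They are therefore antisymmetric in $L^2(\pi_{\lambda,N})$, and
\begin{equation}
  \label{eq:dirichlet}
  E[\varphi(-\cL_N\varphi)] = \frac\gamma2\sum_{i=1}^{N-1} E\big[(\cY_i\varphi)^2\big], \qquad \varphi \in C_c^2(\bR^{2N}).
\end{equation}
The sublevel sets of $\sum_i (e_i - \tau r_i)$ are compact and the coefficients of $\cL_N$ are $C^2$.
Hence the diffusion does not explode, $\pi_{\lambda,N}$ is stationary, and $C_c^2$ is preserved by the semigroup and so is a core.
The same holds for the adjoint $-\cA_N + \gamma\cS_N$.

Integration by parts gives
\begin{equation}
  \label{eq:parts}
  E[\sigma] = 0, \qquad E[\sigma r] = \beta^{-1}, \qquad E[\sigma e] = \beta^{-1}\tau.
\end{equation}
The Hessian $\sG''(\lambda)$ is the covariance matrix of $(r, e)$ and is positive definite.
So $\lambda \mapsto (\bar r, \bar e) = \nabla\sG(\lambda)$ is a diffeomorphism onto its image, and $\tau = \bst(\bar r, \bar e)$ for a smooth function $\bst$, the \emph{thermodynamic tension}.
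Denote its partial derivatives at $(\bar r, \bar e)$ by $\tau_r$ and $\tau_e$, and set
$$
  \phi = \sigma - \tau_r(r - \bar r) - \tau_e(e - \bar e).
$$
Differentiating $E[V'(r)] = \bst(\bar r, \bar e)$ in $\lambda$ shows that the covariance of $V'(r)$ with $(r, e)$ equals $\sG''(\lambda)(\tau_r, \tau_e)^T$.
In other words,
\begin{equation}
  \label{eq:orthogonal}
  E[\phi] = E[\phi r] = E[\phi e] = 0.
\end{equation}
By \eqref{eq:parts} and \eqref{eq:orthogonal}, $\tau_r + \tau\tau_e = \beta E[\sigma(\sigma - \phi)] = \beta E[(\sigma - \phi)^2]$.
This is positive since $E[(\sigma - \phi)r] \ne 0$.
Its square root $c$ is the speed of sound.

Let $\eta_t$ be the process generated by $N\cL_N$ and started from $\pi_{\lambda,N}$, with law $\bP$ and expectation $\bE$.
The \emph{fluctuation field} acts on $h: [0, 1] \to \bR^3$ by
$$
  Y_N(t, h) = \frac1{\sqrt N}\sum_{i=1}^N h\Big(\frac iN\Big) \cdot \big(w_i(\eta_t) - \bar w\big).
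$$

\section{Euler system with boundary conditions}
\label{sec:euler}

We recall from \cite[Section 3]{OX20} the meaning of \eqref{eq:euler}.
Let $L^*h = -B^Th'$ on
$$
  \sC_* = \big\{h \in C^1([0, 1]; \bR^3)~\big|~h_1(0) = 0,\ h_2(1) + \tau h_3(1) = 0\big\}.
$$
The limit process is required to satisfy
\begin{equation}
  \label{eq:weak}
  \tilde\fw(t, h) - \tilde\fw(0, h) = \int_0^t \tilde\fw(s, L^*h)\,ds, \qquad h \in \sC_*,
\end{equation}
where $\tilde\fw(0)$ is the centered Gaussian field with covariance $\int_0^1 h \cdot \Sigma\tilde h\,dx$.

The vectors $\bfz_1 = (1, 0, 0)$, $\bfz_2 = c^{-1}(0, \tau_r, \tau_e)$, $\bfz_3 = (0, -\tau, 1)$ form a basis of $\bR^3$, with
$$
  B^T\bfz_1 = c\,\bfz_2, \qquad B^T\bfz_2 = c\,\bfz_1, \qquad B^T\bfz_3 = 0.
$$
For $n \ge 0$ and $\theta_n = (n + \frac12)\pi$, consider the following elements of $\sC_*$:
$$
  \begin{aligned}
    \mu_{1,n} &= \sin(\theta_nx)\,\bfz_1, &\quad \mu_{2,n} &= \cos(\theta_nx)\,\bfz_2, \\
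    \mu_{3,n} &= \sin(2\pi nx)\,\bfz_3, &\quad \mu_{4,n} &= \cos(2\pi nx)\,\bfz_3,
  \end{aligned}
$$
where $\mu_{3,0} = 0$ is omitted.
Let $\sH_{-k}$ be the Hilbert space of linear functionals $y$ on their span such that
$$
  \|y\|_{-k}^2 = \sum_{m,n} (1 + n)^{-2k}\,y(\mu_{m,n})^2 < \infty.
$$
Up to an equivalent norm this is the space of \cite{OX20}, the constant mode being given a finite weight.

We have $L^*\mu_{1,n} = -c\theta_n\mu_{2,n}$, $L^*\mu_{2,n} = c\theta_n\mu_{1,n}$ and $L^*\mu_{3,n} = L^*\mu_{4,n} = 0$.
Thus $e^{tL^*}$ rotates each pair $(\mu_{1,n}, \mu_{2,n})$ and fixes the other modes, and
$$
  (U_ty)(\mu_{m,n}) = y\big(e^{tL^*}\mu_{m,n}\big)
$$
defines a strongly continuous group of isometries of $\sH_{-k}$.
Testing \eqref{eq:weak} on the modes forces $\tilde\fw(t) = U_t\tilde\fw(0)$.
Conversely, this process is stationary, because by \eqref{eq:parts} and \eqref{eq:orthogonal} the $\bfz_m$ are $\Sigma$-orthogonal and $\bfz_1 \cdot \Sigma\bfz_1 = \bfz_2 \cdot \Sigma\bfz_2 = \beta^{-1}$.
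It satisfies \eqref{eq:weak} for every $h \in \sC_*$ by Fourier expansion.
Let $\bQ$ and $\bQ_N$ be the laws of $\tilde\fw$ and $Y_N$ on $C([0, T], \sH_{-k})$.

\begin{thm}
\label{thm:hyperbolic}
Under \eqref{eq:assumptions}, for every $T > 0$ and $k > 5/2$, the measures $\bQ_N$ converge weakly to $\bQ$ as $N \to \infty$.
\end{thm}

For longer times we use test functions that move with the flow.
Given $h \in \sC_* \cap C^2([0, 1])$, put $[h] = \sup|h'| + \sup|h''|$ and let $H$ solve the \emph{backward system}
\begin{equation}
  \label{eq:backward}
  \partial_tH = B^T\partial_xH, \quad H(0) = h, \quad H_1(t, 0) = 0, \quad (H_2 + \tau H_3)(t, 1) = 0.
\end{equation}
The solution is given by d'Alembert's formula.
Write $h = \zeta_1\bfz_1 + \zeta_2\bfz_2 + \zeta_3\bfz_3$, so that $\zeta_1(0) = \zeta_2(1) = 0$.
Define $\psi(\pm x) = (\zeta_2(x) \pm \zeta_1(x))/2$ for $x \in [0, 1]$, and extend it by $\psi(x + 2) = -\psi(x)$.
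Then $\psi$ is continuous on $\bR$ and $C^2$ between consecutive integers, and
$$
  H(t, x) = \big[\psi(ct + x) - \psi(ct - x)\big]\bfz_1 + \big[\psi(ct + x) + \psi(ct - x)\big]\bfz_2 + \zeta_3(x)\bfz_3.
$$
In particular $H$ is Lipschitz, and uniformly in $t$,
\begin{equation}
  \label{eq:regularity}
  |\partial_xH| + |\partial_x^2H| \le C[h] \quad \text{whenever } ct + x \notin \bZ \text{ and } ct - x \notin \bZ.
\end{equation}
For each $t$ this excludes at most two points of $(0, 1)$.

\begin{thm}
\label{thm:beyond}
Under \eqref{eq:assumptions}, for all $h \in \sC_* \cap C^2([0, 1])$ and $1 \le T \le \sqrt N$,
\begin{equation}
  \label{eq:main}
  \bE\left[\sup_{t\in[0,T]} \big|Y_N(t, H(t)) - Y_N(0, h)\big|^2\right] \le C[h]^2\,\frac{T^{3/2}}{\sqrt N}.
\end{equation}
Consequently, for every $\alpha < 1/3$, $T > 0$ and $\epsilon > 0$,
$$
  \lim_{N\to\infty} \bP\left\{\sup_{t\in[0,T]} \big|Y_N(N^\alpha t, H(N^\alpha t)) - Y_N(0, h)\big| > \epsilon\right\} = 0.
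$$
\end{thm}

\begin{rem}
Under the assumptions of \cite{OX20}, Theorem \ref{thm:hyperbolic} is the first theorem of that paper.
The second one is the last statement of Theorem \ref{thm:beyond} for $\alpha < 1/5$, $V$ close to harmonic, and $h$ subject to further compatibility conditions at the corners.
\end{rem}

Theorem \ref{thm:beyond} is proved in Sections \ref{sec:fluctuation}--\ref{sec:currents}.
Theorem \ref{thm:hyperbolic} is deduced from it in Section \ref{sec:path}.

\section{Equilibrium fluctuation}
\label{sec:fluctuation}

With the convention $\cY_0 = \cY_N = 0$, the conservation laws read $\cL_Nw_i = J_i - J_{i-1}$, where
$$
  J_i = \big(\sigma_{i+1},\ p_i,\ \tau p_i + p_i\sigma_{i+1}\big)^T + \frac\gamma2\cY_i^2w_i, \qquad 0 \le i \le N.
$$
Since $B(w_i - \bar w) = (\sigma_i - \phi_i, p_i, \tau p_i)^T$, the error in the linearization is, for $1 \le i \le N - 1$,
\begin{equation}
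  \label{eq:phi}
  \Phi_i = J_i - B(w_i - \bar w) = \big(\sigma_{i+1} - \sigma_i + \phi_i,\ 0,\ p_i\sigma_{i+1}\big)^T + \frac\gamma2\cY_i^2w_i.
\end{equation}
The Boltzmann-Gibbs principle takes the following form.

\begin{prop}
\label{prop:bg}
Let $d_i: [0, T] \to \bR^3$ be continuous with $|d_i| \le 1$.
For every integer $1 \le K \le N$,
$$
  \bE\left[\sup_{t\in[0,T]} \bigg|\frac1{\sqrt N}\int_0^t \sum_{i=1}^{N-1} d_i(s) \cdot \Phi_i(\eta_s)\,ds\bigg|^2\right] \le C\left(\frac{TK}N + \frac{T^2}K + \frac{T^2\log K}N\right).
$$
\end{prop}

We postpone its proof to Section \ref{sec:bg}.
Stationarity and the Cauchy-Schwarz inequality give the bound
\begin{equation}
  \label{eq:static}
  \bE\left[\sup_{t\in[0,T]} \bigg|\int_0^t F(s, \eta_s)\,ds\bigg|^2\right] \le T\int_0^T E\big[F(s)^2\big]\,ds,
\end{equation}
which we use here and in the next section.

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
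Set $d_i(s) = N[H(s, \frac{i+1}N) - H(s, \frac iN)]$ for $0 \le i \le N - 1$, and $d_N = 0$.
By \eqref{eq:regularity}, $|d_i| \le C[h]$.
As $J_0 = (\sigma_1, 0, 0)^T$ and $J_N = p_N(0, 1, \tau)^T$, the boundary conditions in \eqref{eq:backward} give $H(s, 0) \cdot J_0 = H(s, 1) \cdot J_N = 0$.
Summing by parts,
$$
  N\cL_NY_N(s, H(s)) = -\frac1{\sqrt N}\sum_{i=0}^{N-1} d_i(s) \cdot J_i.
$$
It\^o's formula and the equation $\partial_sH = B^T\partial_xH$ now yield
$$
  Y_N(t, H(t)) - Y_N(0, h) = M(t) - \frac1{\sqrt N}\int_0^t \Big(D(s) + \sum_{i=1}^{N-1} d_i(s) \cdot \Phi_i\Big)(\eta_s)\,ds,
$$
where $M$ is a martingale and
$$
  D(s) = d_0(s) \cdot J_0 + \sum_{i=1}^N \Big[d_i(s) - \partial_xH\Big(s, \frac iN\Big)\Big] \cdot B(w_i - \bar w).
$$

The quadratic variation of $M$ is $\gamma N^{-2}\int_0^t \sum_{i=1}^{N-1} (d_i \cdot \cY_iw_i)^2ds$.
By Doob's inequality, $\bE[\sup_{t\le T} M(t)^2] \le C[h]^2\,T/N$.

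For almost every $s$, by \eqref{eq:regularity}, the square bracket in $D(s)$ is at most $C[h]/N$, except for at most three indices where it is at most $C[h]$.
The $w_i - \bar w$ are independent and centered, so $E[D(s)^2] \le C[h]^2$.
By \eqref{eq:static}, $D$ contributes at most $C[h]^2\,T^2/N$ to \eqref{eq:main}.

To the remaining term apply Proposition \ref{prop:bg} with $K = \lfloor\sqrt{NT}\rfloor$.
Since $K \le N^{3/4}$ we have $\log K \le CN/K$, and the resulting bound is $C[h]^2\,T^{3/2}/\sqrt N$.
It dominates the two previous contributions, which proves \eqref{eq:main}.
The last statement follows from Chebyshev's inequality and \eqref{eq:main} with time horizon $\max\{1, N^\alpha T\}$.
\end{proof}

\section{Boltzmann-Gibbs principle}
\label{sec:bg}

We use one general fact about Markov processes, the Kipnis-Varadhan inequality (\cite[Lemma 2.4]{KLO12}, and \cite[Lemma 4.3]{CLO01} for the time-dependent form).
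Let $X$ be a stationary Markov process with marginal $\pi$, whose generator $\cL$ has a common core with its adjoint in $L^2(\pi)$.
For continuous $F: [0, T] \to L^2(\pi)$,
$$
  \bE\left[\sup_{t\in[0,T]} \bigg|\int_0^t F(s, X_s)\,ds\bigg|^2\right] \le C_0\int_0^T \sup_\varphi \big\{2\langle F(s), \varphi\rangle_\pi - \langle\varphi, -\cL\varphi\rangle_\pi\big\}\,ds,
$$
where $C_0$ is universal and $\varphi$ ranges over the core.
We apply it to $\cL = N\cL_N$ and $F = \sum_j \cY_jG_j$, with $G_j$ of class $C^1$ in $\eta$.
For $\varphi \in C_c^2$, antisymmetry gives
$$
  2E[F\varphi] = -2\sum_j E[G_j\,\cY_j\varphi] \le \frac{\gamma N}2\sum_j E\big[(\cY_j\varphi)^2\big] + \frac2{\gamma N}\sum_j E\big[G_j^2\big].
$$
Together with \eqref{eq:dirichlet} this shows that
\begin{equation}
  \label{eq:kv}
  \bE\left[\sup_{t\in[0,T]} \bigg|\int_0^t \sum_{j=1}^{N-1} \cY_jG_j(s, \eta_s)\,ds\bigg|^2\right] \le \frac{2C_0}{\gamma N}\int_0^T \sum_{j=1}^{N-1} E\big[G_j(s)^2\big]\,ds.
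\end{equation}

The specific form of the model enters through the next lemma, proved in Section \ref{sec:currents}.

\begin{lem}
\label{lem:identity}
There are $C^1$ functions $u, v: \bR^4 \to \bR^3$ and continuous functions $A: \bR^2 \to \bR^{3\times3}$, $b: \bR^2 \to \bR^3$, of polynomial growth and independent of $N$, with the following property.
Let $A_i$, $b_i$ be their values at $(p_i, r_i)$, and $u_i$, $v_i$ their values at $(p_i, r_i, p_{i+1}, r_{i+1})$.
Then $E[A_i] = 0$, $E[b_i] = 0$, and for $1 \le i \le N - 1$,
$$
  \Phi_i = \cY_iu_i + A_ib_{i+1}, \qquad b_{i+1} - b_i = \cY_iv_i.
$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:bg}]
We omit the time variable.
The vectors $a_i = A_i^Td_i$ are independent and centered, with $E[|a_i|^2] \le C$.
Let $K_i = \min\{K, N - i\}$ and $\bar b_i = K_i^{-1}(b_{i+1} + \cdots + b_{i+K_i})$.
Telescoping and using the second identity of the lemma,
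$$
  \bar b_i - b_{i+1} = \sum_{j=i+1}^{N-1} \omega_{ij}\,\cY_jv_j, \qquad \omega_{ij} = \Big(1 - \frac{j - i}{K_i}\Big)_+.
$$
For $i < j$ the factor $a_i$ does not depend on the sites $j$ and $j + 1$, so it commutes with $\cY_j$.
The first identity therefore gives
\begin{equation}
  \label{eq:split}
  \sum_{i=1}^{N-1} d_i \cdot \Phi_i = \sum_{j=1}^{N-1} \cY_jG_j + \sum_{i=1}^{N-1} a_i \cdot \bar b_i, \qquad G_j = d_j \cdot u_j - \Big(\sum_{i<j} \omega_{ij}a_i\Big) \cdot v_j.
\end{equation}

The inner sum in $G_j$ has at most $K$ nonzero terms, has weights in $[0, 1]$, and is independent of $v_j$.
Hence $E[G_j^2] \le CK$.
By \eqref{eq:kv}, the first sum in \eqref{eq:split} contributes at most $CTK/N$ to the expectation in the proposition.

The terms of the second sum are orthogonal: if $i < i'$, then $a_i$ is centered and independent of $(\bar b_i, a_{i'}, \bar b_{i'})$.
Also $E[|\bar b_i|^2] \le C/K_i$, since the $b_j$ are independent and centered.
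Thus
$$
  E\bigg[\Big(\sum_{i=1}^{N-1} a_i \cdot \bar b_i\Big)^2\bigg] \le C\sum_{i=1}^{N-1} \frac1{K_i} \le C\Big(\frac NK + \log K\Big),
$$
and \eqref{eq:static} produces the other two terms of the bound.
\end{proof}

\section{Decomposition of the currents}
\label{sec:currents}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Take
$$
  b_i = \big(p_i,\ \sigma_i,\ p_i^2 - \beta^{-1}\big)^T, \qquad v_i = \big(r_{i+1},\ p_i,\ (p_i + p_{i+1})r_{i+1}\big)^T.
$$
Then $b_i$ is centered, and $\cY_iv_i = b_{i+1} - b_i$ by the definition of $\cY_i$.
In view of \eqref{eq:phi}, the only term of $\Phi_i$ that is not already of the required form is $\phi_i$.

The function
$$
  g = \phi + \frac{\tau_e}2\big(p^2 - \beta^{-1}\big)
$$
depends on $r$ alone.
Since $p$ is independent of $r$ and $p^2$ has variance $2\beta^{-2}$, \eqref{eq:orthogonal} gives
\begin{equation}
  \label{eq:g}
  E[g] = 0, \qquad E[gr] = 0, \qquad E[gV] = E[ge] = \frac{\tau_e}{2\beta^2}.
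\end{equation}
Let $\rho(r) = \exp\{-\beta(V(r) - \tau r)\}$ and define
$$
  f(r) = \frac\beta{\rho(r)}\int_r^\infty g\rho = -\frac\beta{\rho(r)}\int_{-\infty}^r g\rho.
$$
The two expressions agree because $E[g] = 0$.
We have $(f\rho)' = -\beta g\rho$, that is,
\begin{equation}
  \label{eq:stein}
  \sigma f - \beta^{-1}f' = g.
\end{equation}
For large $r$, \eqref{eq:assumptions} implies $\rho(r + s) \le e^{-\beta s}\rho(r)$ for all $s \ge 0$, whence
$$
  |f(r)| \le \beta\int_0^\infty |g(r + s)|\,e^{-\beta s}ds.
$$
The second expression for $f$ gives the analogous bound as $r \to -\infty$.
So $f$ grows at most polynomially, and so does $f'$ by \eqref{eq:stein}.

Integrate $(f\rho)' = -\beta g\rho$ against $r$ and against $V$.
By \eqref{eq:g} we get $E[f] = \beta E[gr] = 0$ and $E[fV'] = \beta E[gV] = \tau_e/(2\beta)$.
Taking the expectation of \eqref{eq:stein}, we conclude that
\begin{equation}
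  \label{eq:f}
  E[f] = 0, \qquad E[f'] = \beta E[\sigma f] = \frac{\tau_e}2.
\end{equation}

Now apply $\cY_i$ to $f(r_i)p_{i+1}$ and use \eqref{eq:stein}:
$$
  \begin{aligned}
    \cY_i\big[f(r_i)p_{i+1}\big] &= -(p_{i+1} - p_i)f'(r_i)p_{i+1} - (\sigma_{i+1} - \sigma_i)f(r_i) \\
    &= g(r_i) + p_if'(r_i)\,p_{i+1} - f(r_i)\,\sigma_{i+1} - f'(r_i)\big(p_{i+1}^2 - \beta^{-1}\big).
  \end{aligned}
$$
On the other hand,
$$
  \phi_i = g(r_i) - \frac{\tau_e}2\big(p_{i+1}^2 - \beta^{-1}\big) + \frac{\tau_e}2\,\cY_i\big[(p_i + p_{i+1})r_{i+1}\big].
$$
Eliminate $g(r_i)$ between these two identities and insert the result in \eqref{eq:phi}, using $\sigma_{i+1} - \sigma_i = \cY_ip_i$.
We obtain $\Phi_i = \cY_iu_i + A_ib_{i+1}$ with
$$
  u_i = \Big(p_i + f(r_i)p_{i+1} + \frac{\tau_e}2(p_i + p_{i+1})r_{i+1},\ 0,\ 0\Big)^T + \frac\gamma2\cY_iw_i,
$$
$$
  A_i = \begin{bmatrix} -p_if'(r_i) & f(r_i) & f'(r_i) - \tau_e/2 \\ 0 & 0 & 0 \\ 0 & p_i & 0 \end{bmatrix}.
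$$
Every entry of $A_i$ is centered, by \eqref{eq:f} and because $p_i$ is centered and independent of $r_i$.
\end{proof}

\section{Convergence in the path space}
\label{sec:path}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
We may assume $1 \le T \le \sqrt N$.
The solution of \eqref{eq:backward} with $h = \mu_{m,n}$ is $H(t) = e^{-tL^*}\mu_{m,n}$, so that $Y_N(t, H(t)) = (U_{-t}Y_N(t))(\mu_{m,n})$.
Moreover $[\mu_{m,n}] \le C(1 + n)^2$.
Since $U_t$ is an isometry, summing \eqref{eq:main} over the modes gives
$$
  \bE\left[\sup_{t\in[0,T]} \big\|Y_N(t) - U_tY_N(0)\big\|_{-k}^2\right] \le \frac{CT^{3/2}}{\sqrt N}\sum_{n\ge0} (1 + n)^{4-2k}.
$$
The series converges for $k > 5/2$, so the left-hand side tends to $0$.

It remains to consider the initial field, which is a sum of independent variables.
By the central limit theorem, any finite family of coordinates $Y_N(0, \mu_{m,n})$ converges in law to the corresponding coordinates of $\tilde\fw(0)$.
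Since $\bE[Y_N(0, \mu_{m,n})^2] \le C$, the modes with $n > n_0$ contribute at most $C\sum_{n>n_0} (1 + n)^{-2k}$ to $\bE[\|Y_N(0)\|_{-k}^2]$, uniformly in $N$.
Hence $Y_N(0)$ converges in law to $\tilde\fw(0)$ in $\sH_{-k}$.
The map $y \mapsto (U_ty)_{t\in[0,T]}$ is continuous from $\sH_{-k}$ to $C([0, T], \sH_{-k})$.
Therefore the process $U_tY_N(0)$, and with it $Y_N(t)$, converges in law to $U_t\tilde\fw(0) = \tilde\fw(t)$.
\end{proof}

\end{document}
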